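\documentclass{amsart}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}
\newcommand{\cR}{\check{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gb}[2]{\binom{#1}{#2}_{\!q}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Tr}{\operatorname{Sp}}
\numberwithin{equation}{section}
\begin{document}
\title[Kashaev's invariant and the $q$-binomial theorem]
{Kashaev's invariant, the colored Jones polynomial \\ and the $q$-binomial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of H.~Murakami and J.~Murakami that
Kashaev's link invariant equals the $N$-colored Jones polynomial at
$\exp(2\pi\sqrt{-1}/N)$, and also a special value of the
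Akutsu--Deguchi--Ohtsuki invariant.
Each nonzero entry of Kashaev's $R$-matrix is a signed power of $q$ times two
Gaussian binomial coefficients.
The equivalence of the $R$-matrices then follows by summing one finite double
sum in both orders.
The only summation formula used is the finite $q$-binomial theorem.
\end{abstract}
\maketitle

In 1995 R.M.~Kashaev \cite{K95} obtained from the cyclic quantum dilogarithm an
$\cR$-matrix $R_K$ and a link invariant $\langle L\rangle_N$ for each $N\ge2$.
He went on to conjecture that the growth of these invariants detects the volume
of a hyperbolic knot \cite{K97}.
H.~Murakami and J.~Murakami \cite{MM} proved that, for every link $L$ and every
$N\ge2$,
\begin{equation*}
  \langle L\rangle_N=J_N(L)=\Phi_N\bigl(L,(N-1)/2\bigr).
\end{equation*}
Here $J_N$ is the normalized $N$-colored Jones polynomial at
$q=\exp(2\pi\sqrt{-1}/N)$, and $\Phi_N$ is the generalized Alexander polynomial
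of Y.~Akutsu, T.~Deguchi and T.~Ohtsuki \cite{ADO}.
The volume conjecture owes its present form to this theorem.

The difficulty lies in the first equality.
One must show that a discrete Fourier transform takes the $\cR$-matrix $R_J$ of
the colored Jones polynomial to $R_K$.
In \cite{MM} this is done by evaluating a triple sum, in cases and subcases
that depend on the order of four indices, and comparing the outcome with $R_K$
case by case.
C.~McPhail-Snyder \cite{M} recently gave a simpler proof, which builds on his
work with N.~Reshetikhin \cite{MR}.
He computes the Fourier transform of a whole family of holonomy $R$-matrices
and recovers $R_K$ and $R_J$ by specialization.
His tool is a lift of Baxter's cyclic summation identity, which he derives from
Faddeev's quantum dilogarithm, a pentagon relation and the classical five-term
relation.
That method gives much more than the theorem above.

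Our purpose is to show that the theorem itself needs only the finite
$q$-binomial theorem.
Instead of conjugating by the Fourier matrix, we multiply $R_J$ by it on the
left and $R_K$ by it on the right.
Up to elementary factors, the entries of the two products are values
$G_j(t,q^m)$ and $G_m(t,q^j)$ of one family of polynomials, and these values
are equal.
No deformation, limit or division into cases is involved, and the constant of
proportionality comes out with the rest.

The matrices $W$ and $D$ below, the statement of
Proposition~\ref{prop:conj}, and the way to pass from $\cR$-matrices to links
all come from \cite{MM}, although we assume none of the results of that paper.
The symmetry of $G$ is a classical $q$-series identity
(Remark~\ref{rem:classical}).
What we believe to be new is the use of the binomial form \eqref{eq:binomial}
of $R_K$ to reduce the theorem to this symmetry.

Section~\ref{sec:pre} fixes notation and explains how enhanced Yang--Baxter
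operators are compared.
The easy equality $J_N=\Phi_N(\,\cdot\,,(N-1)/2)$ is treated in
\S\ref{sec:ADO}.
We express $R_J$ through $G$ in \S\ref{sec:Jones}.
In \S\ref{sec:Kashaev} we do the same for $R_K$ and deduce the theorem.
The two properties of $G$ that we use are proved in the appendix.

\section{Preliminaries}\label{sec:pre}
Throughout, $N\ge2$ is an integer, $s^x=\exp(\pi\sqrt{-1}\,x/N)$ and $q=s^2$.
We write $[k]=(s^k-s^{-k})/(s-s^{-1})$ and $[k]!=[1][2]\cdots[k]$, so that
$[N-k]=[k]$.
For $0\le k\le n<N$ we also write
\begin{gather*}
  (x)_n=\prod_{r=1}^{n}(1-x^r),\qquad
  (t;q)_n=\prod_{r=0}^{n-1}(1-q^rt),\\
  \gb{n}{k}=\frac{(q)_n}{(q)_k(q)_{n-k}},\qquad
  \eps_k=(-1)^kq^{k(k-1)/2}.
\end{gather*}
The polynomials mentioned in the introduction are
\begin{equation}\label{eq:G}
  G_m(t,u)=\sum_{0\le l\le h\le m}\eps_{h-l}\gb{m}{h}\gb{h}{l}\,t^hu^l
  \qquad(0\le m<N).
\end{equation}

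Let $v_0,\dots,v_{N-1}$ be the standard basis of $\C^N$.
As in the matrix computations of \cite{MM}, $A_{ab}^{cd}$ denotes the
coefficient of $v_a\otimes v_b$ in $A(v_c\otimes v_d)$.
The symbol $\Tr_k$ stands for the partial trace over the $k$th tensor factor.

Consider a quadruple $S=(R,\mu,\alpha,1)$, where $R$ is an automorphism of
$\C^N\otimes\C^N$, $\mu$ is an endomorphism of $\C^N$, and $\alpha\ne0$.
Let $\xi$ be a word in the generators $\sigma_r^{\pm1}$ of the braid group on
$n$ strings, with exponent sum $w(\xi)$.
Letting $\sigma_r$ act as $R$ on the $r$th and $(r+1)$st factors of
$(\C^N)^{\otimes n}$, we get an operator $b_R(\xi)$, and we set
\begin{equation*}
  T_{S,1}(\xi)=\alpha^{-w(\xi)}\Tr_2\cdots\Tr_n
  \Bigl(b_R(\xi)\bigl(\id\otimes\mu^{\otimes(n-1)}\bigr)\Bigr).
\end{equation*}
This is an endomorphism of $\C^N$.
Following V.G.~Turaev \cite{T}, we call $S$ an enhanced Yang--Baxter operator if
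\begin{equation*}
  b_R(\sigma_1\sigma_2\sigma_1)=b_R(\sigma_2\sigma_1\sigma_2),\quad
  (\mu\otimes\mu)R=R(\mu\otimes\mu),\quad
  \Tr_2\bigl(R^{\pm1}(\id\otimes\mu)\bigr)=\alpha^{\pm1}\id.
\end{equation*}
(Turaev's fourth entry $\beta$ will always be $1$.)
If $T_{S,1}(\xi)$ is always a scalar that depends only on the closure $L$ of
$\xi$, we denote this scalar by $T_{S,1}(L)$.

The next lemma is the argument at the end of \cite[\S4]{MM} in a general form.

\begin{lem}\label{lem:gauge}
Let $S=(R,\mu,\alpha,1)$ be an enhanced Yang--Baxter operator.
Suppose that $\kappa\ne0$ and that $A_1,A_2,\dots$ are invertible matrices with
\begin{equation*}
  R'=\kappa\,(A_r\otimes A_{r+1})R(A_r\otimes A_{r+1})^{-1},\qquad
  \mu'=A_r\mu A_r^{-1}\qquad\text{for all $r\ge1$}.
\end{equation*}
Then $S'=(R',\mu',\kappa\alpha,1)$ is an enhanced Yang--Baxter operator, and
$T_{S',1}(\xi)=A_1T_{S,1}(\xi)A_1^{-1}$ for every $\xi$.
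\end{lem}
\begin{proof}
Conjugation by $A_1\otimes\dots\otimes A_n$ takes $\kappa\,b_R(\sigma_r)$ to
$b_{R'}(\sigma_r)$, and hence $\kappa^{w(\xi)}b_R(\xi)$ to $b_{R'}(\xi)$.
It also takes $\mu$, acting on any one factor, to $\mu'$ acting on that factor.
This gives the first two axioms for $S'$.
Since $\Tr_k$ is unchanged by a conjugation in the $k$th factor, it also gives
the formula for $T_{S',1}(\xi)$.
The third axiom is the case $n=2$, $\xi=\sigma_1^{\pm1}$ of that formula.
\end{proof}

\section{The generalized Alexander polynomial at the color $(N-1)/2$}
\label{sec:ADO}
The invariants $J_N$ and $\Phi_N$ come from two $N$-dimensional modules over
$U_q(sl(2,\C))$, whose generators we denote by $X$, $Y$ and $K=s^{H/2}$.
The first is $E=\C^N$, with
\begin{equation*}
  Xv_i=[i+1]v_{i+1},\qquad Yv_i=[i]v_{i-1},\qquad Hv_i=(2i-N+1)v_i.
\end{equation*}
The second, $F(p)$, has a basis $f_0,\dots,f_{N-1}$, with $Hf_i=(2p-2i)f_i$ and
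\begin{equation*}
  Xf_i=\sqrt{[2p-i+1][i]}\,f_{i-1},\qquad Yf_i=\sqrt{[2p-i][i+1]}\,f_{i+1}.
\end{equation*}
For either module the $\cR$-matrix is the action of the universal $R$-matrix
\begin{equation}\label{eq:universal}
  \sum_{n=0}^{N-1}\frac{(s-s^{-1})^n}{[n]!}\,
  s^{H\otimes H/2-n(n+1)/2}\,K^nX^n\otimes K^{-n}Y^n,
\end{equation}
followed by the exchange of the two factors.

Let $R_J$ be the $\cR$-matrix of $E$ and let $\mu_J=K^2$, so that
$\mu_Jv_i=-sq^iv_i$.
We use the standard construction of the colored Jones polynomial
(\cite{T} and \cite[Corollary~2.32, Lemma~3.9]{KM}), which is also the starting
point of \cite{MM}.
It says that
\begin{equation*}
  S_J=\bigl(R_J,\mu_J,s^{(N^2-1)/2},1\bigr)
\end{equation*}
is an enhanced Yang--Baxter operator, and that $T_{S_J,1}(\xi)$ is a scalar
depending only on the closure $L$ of $\xi$.
This scalar is $J_N(L)$, the colored Jones polynomial with all colors
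$N$-dimensional, normalized to be $1$ on the unknot and evaluated at $q$.

The invariant $\Phi_N(L,p)$ is defined in the same way from $F(p)$.
We need it only for $p=(N-1)/2$, where we enhance the $\cR$-matrix by $\mu=K^2$
and $\beta=1$, just as for $E$.

\begin{thm}[\cite{MM}]\label{thm:ADO}
Every link $L$ satisfies $\Phi_N(L,(N-1)/2)=J_N(L)$.
\end{thm}
\begin{proof}
For $p=(N-1)/2$, the relation $[N-k]=[k]$ gives $Xf_i=[i]f_{i-1}$ and
$Yf_i=[i+1]f_{i+1}$.
By the same relation, the isomorphism $v_{N-1-i}\mapsto f_i$ commutes with $X$
and $Y$, and it clearly commutes with $H$.
So it intertwines the actions of \eqref{eq:universal} and of $K^2$.
Apply Lemma~\ref{lem:gauge} with $\kappa=1$ and every $A_r$ equal to this
isomorphism.
\end{proof}

\begin{rem}
This is essentially the argument of \cite[\S2]{MM}, where the agreement of the
two $R$-matrices is also credited to Deguchi.
Two points of normalization should be noted.
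First, the other common choice $\mu=K^{2-2N}$ would multiply the invariant of a
$c$-component link by $(-1)^{(N-1)(c-1)}$.
Second, the third entry of $S_J$ is misprinted as $s^{N^2-1}$ in the arXiv
version of \cite{MM}.
The value above is found by applying $\Tr_2(R_J(\id\otimes\mu_J))$ to $v_{N-1}$.
\end{rem}

\section{Fourier transform of the $\cR$-matrix for the colored Jones polynomial}
\label{sec:Jones}
Written out as in \cite[Corollary~2.32]{KM} and \cite[\S3]{MM}, the matrix
$R_J$ is given by
\begin{equation*}
  R_J(v_i\otimes v_j)=\sum_{n=0}^{\min(N-1-i,\,j)}
  \frac{(s-s^{-1})^n}{[n]!}\frac{[i+n]!}{[i]!}\frac{[N-1+n-j]!}{[N-1-j]!}\,
  s^{\nu}\,v_{j-n}\otimes v_{i+n},
\end{equation*}
where
$\nu=2\bigl(i-\frac{N-1}{2}\bigr)\bigl(j-\frac{N-1}{2}\bigr)
-n(i-j)-\frac{n(n+1)}{2}$.
Define invertible matrices $W$ and $D$ by
\begin{equation*}
  Wv_i=\sum_{a=0}^{N-1}q^{ai}v_a,\qquad Dv_i=s^{(N-1)i}v_i.
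\end{equation*}

\begin{prop}\label{prop:J}
For $0\le a,b,i,j<N$,
\begin{equation*}
  \bigl((W\otimes W)(\id\otimes D)R_J(\id\otimes D^{-1})\bigr)_{ab}^{ij}
  =s^{(N-1)^2/2}\,q^{b(i+j)}\,G_j(q^{i+1},q^{a-b}).
\end{equation*}
\end{prop}
\begin{proof}
Put $t=q^{i+1}$.
From $(s-s^{-1})[r]=s^{N-r}(1-q^r)$ and $[N-r]=[r]$ we get
\begin{align*}
  (s-s^{-1})^n\frac{[i+n]!}{[i]!}&=s^{n(N-i)-n(n+1)/2}\,(t;q)_n,\\
  \frac{[N-1+n-j]!}{[n]!\,[N-1-j]!}&=\frac{[j]!}{[n]!\,[j-n]!}
  =s^{-n(j-n)}\gb{j}{n}.
\end{align*}
Conjugation by $\id\otimes D$ multiplies the $n$th term by $s^{(N-1)(i+n-j)}$.
These three exponents of $s$, added to $\nu$, give
$(N-1)^2/2+2(i+1-N)(j-n)$.
Hence
\begin{equation*}
  (\id\otimes D)R_J(\id\otimes D^{-1})(v_i\otimes v_j)
  =s^{(N-1)^2/2}\sum_{n=0}^{j}\gb{j}{n}(t;q)_n\,t^{j-n}\,
  v_{j-n}\otimes v_{i+n}.
\end{equation*}
We have dropped the bound $n\le N-1-i$, because $(t;q)_n=0$ beyond it.
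The coefficient of $v_a\otimes v_b$ in $Wv_{j-n}\otimes Wv_{i+n}$ is
$q^{b(i+j)}q^{(a-b)(j-n)}$.
So the entry in question equals
\begin{equation*}
  s^{(N-1)^2/2}\,q^{b(i+j)}\sum_{n=0}^{j}\gb{j}{n}(t;q)_n\,(tq^{a-b})^{j-n},
\end{equation*}
and the last sum is $G_j(t,q^{a-b})$ by \eqref{eq:expand}.
\end{proof}

\section{Kashaev's $\cR$-matrix and the coincidence of the invariants}
\label{sec:Kashaev}
Let $\res(x)\in\{0,\dots,N-1\}$ be the residue of $x$ modulo $N$.
Let $\theta(x)$ be $1$ for $0\le x<N$ and $0$ otherwise.
Kashaev's matrix \cite{K95}, in the form used in \cite[\S4]{MM}, is
\begin{multline*}
  (R_K)_{ab}^{cd}=Nq^{1+c-b+(a-d)(c-b)}\\
  \times\frac{\theta\bigl(\res(b-a-1)+\res(c-d)\bigr)\,
              \theta\bigl(\res(a-c)+\res(d-b)\bigr)}
  {(q)_{\res(b-a-1)}\,(q^{-1})_{\res(a-c)}\,
   (q)_{\res(c-d)}\,(q^{-1})_{\res(d-b)}}.
\end{multline*}
Let $\mu_Kv_i=-s\,v_{\res(i-1)}$ and $S_K=(R_K,\mu_K,-s,1)$.
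As in \cite{MM}, Kashaev's invariant is $\langle L\rangle_N=T_{S_K,1}(L)$.
That it is well defined will be part of Theorem~\ref{thm:main}.

The factors $\theta$ are known to express a cyclic order of the four indices
(see \cite[\S2]{HM}, which follows Y.~Yokota).
We therefore measure all indices from $b$.

\begin{prop}\label{prop:K}
For $0\le a,b,i,j<N$ and $m=\res(a-b)$,
\begin{equation*}
  \bigl(R_K(W\otimes W)\bigr)_{ab}^{ij}=q^{1+b(i+j)}\,G_m(q^{i+1},q^{j}).
\end{equation*}
\end{prop}
\begin{proof}
Put $h=\res(c-b)$ and $l=\res(d-b)$.
The four residues in the denominator of $(R_K)_{ab}^{cd}$ are $N-1-m$,
$\res(m-h)$, $\res(h-l)$ and $l$.
Unless $l\le h\le m$, their sum is at least $2N-1$, so one of the factors
$\theta$ vanishes.
If $l\le h\le m$, their sum is $N-1$, so both factors $\theta$ equal $1$.
Since $N=(q)_{N-1}=(q)_{N-1-m}(q^{-1})_m$, we then have
\begin{equation*}
  (R_K)_{ab}^{cd}=q^{1+h+(m-l)h}\,
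  \frac{(q^{-1})_m}{(q^{-1})_{m-h}\,(q)_{h-l}\,(q^{-1})_l}.
\end{equation*}
Substitute $(q^{-1})_k=(-1)^kq^{-k(k+1)/2}(q)_k$ and use
\begin{equation*}
  (m-l)h-\frac{m(m+1)}2+\frac{(m-h)(m-h+1)}2+\frac{l(l+1)}2
  =\frac{(h-l)(h-l-1)}2.
\end{equation*}
The result is
\begin{equation}\label{eq:binomial}
  (R_K)_{ab}^{cd}=q^{1+h}\,\eps_{h-l}\gb{m}{h}\gb{h}{l}
  \qquad(l\le h\le m).
\end{equation}
Now multiply by $(W\otimes W)_{cd}^{ij}=q^{b(i+j)}q^{hi}q^{lj}$ and sum over
$c$ and $d$, that is, over $h$ and $l$.
By the definition \eqref{eq:G}, the sum is $q^{1+b(i+j)}G_m(q^{i+1},q^j)$.
\end{proof}

\begin{prop}[{\cite[Proposition~4.2]{MM}}]\label{prop:conj}
With $\kappa=q\,s^{-(N-1)^2/2}=s^{-(N+1)(N-3)/2}$,
\begin{equation*}
  R_K=\kappa\,(W\otimes WD)\,R_J\,(W\otimes WD)^{-1}.
\end{equation*}
\end{prop}
\begin{proof}
By \eqref{eq:symmetry} we have $G_m(q^{i+1},q^j)=G_j(q^{i+1},q^m)$, and
$q^m=q^{a-b}$ for $m=\res(a-b)$.
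Thus Propositions~\ref{prop:J} and~\ref{prop:K} say that $R_K(W\otimes W)$ and
$\kappa\,(W\otimes W)(\id\otimes D)R_J(\id\otimes D^{-1})$ have the same
entries.
\end{proof}

We can now prove the theorem of Murakami and Murakami.

\begin{thm}\label{thm:main}
Let $N\ge2$.
Then $S_K$ is an enhanced Yang--Baxter operator, $\langle L\rangle_N$ is a
well-defined link invariant, and for every link $L$
\begin{equation*}
  \langle L\rangle_N=J_N(L)=\Phi_N\bigl(L,(N-1)/2\bigr).
\end{equation*}
\end{thm}
\begin{proof}
We apply Lemma~\ref{lem:gauge} to $S_J$ with $A_r=WD^{r-1}$.
The matrix $R_J$ preserves the sum of the two indices, so it commutes with
$D\otimes D$.
Since $A_r\otimes A_{r+1}=(W\otimes WD)(D\otimes D)^{r-1}$,
Proposition~\ref{prop:conj} gives
\begin{equation*}
  R_K=\kappa\,(A_r\otimes A_{r+1})R_J(A_r\otimes A_{r+1})^{-1}
  \qquad\text{for all $r\ge1$}.
\end{equation*}
Next, $\mu_KWv_i=-sq^iWv_i=W\mu_Jv_i$, and $\mu_J$ commutes with $D$.
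Hence $\mu_K=A_r\mu_JA_r^{-1}$.
Finally, $\kappa\,s^{(N^2-1)/2}=s^{N+1}=-s$.
So $S_K$ is an enhanced Yang--Baxter operator, and for every braid $\xi$ with
closure $L$,
\begin{equation*}
  T_{S_K,1}(\xi)=W\,T_{S_J,1}(\xi)\,W^{-1}=J_N(L)\,\id.
\end{equation*}
The remaining equality is Theorem~\ref{thm:ADO}.
\end{proof}

\appendix
\section{Two summations of the polynomial $G_m$}
The finite $q$-binomial theorem \cite[Theorem~3.3]{A} states that, for
$0\le n<N$,
\begin{equation}\label{eq:Gauss}
  \sum_{k=0}^{n}\eps_k\gb{n}{k}x^{n-k}y^k=\prod_{r=0}^{n-1}(x-q^ry).
\end{equation}
We apply it to \eqref{eq:G} once in each order of summation.

\begin{lem}\label{lem:G}
For $0\le m,j<N$,
\begin{align}
  G_m(t,u)&=\sum_{n=0}^{m}\gb{m}{n}(t;q)_n\,(tu)^{m-n},\label{eq:expand}\\
  G_m(t,q^j)&=G_j(t,q^m).\label{eq:symmetry}
\end{align}
\end{lem}
\begin{proof}
First fix $l$, and put $n=m-l$ and $k=h-l$.
Then $\gb{m}{h}\gb{h}{l}=\gb{m}{n}\gb{n}{k}$ and $t^hu^l=(tu)^{m-n}t^k$.
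Summing over $k$ by \eqref{eq:Gauss}, with $(x,y)=(1,t)$, gives
\eqref{eq:expand}.

Next fix $h$.
Summing over $l$ by \eqref{eq:Gauss}, with $(x,y)=(u,1)$, gives
\begin{equation*}
  G_m(t,u)=\sum_{h=0}^{m}\gb{m}{h}t^h\prod_{r=0}^{h-1}(u-q^r).
\end{equation*}
At $u=q^j$ the product is $\eps_h(q)_j/(q)_{j-h}$ if $h\le j$, and $0$ if $h>j$.
Therefore
\begin{equation}\label{eq:phi}
  G_m(t,q^j)=\sum_{h=0}^{\min(m,j)}\eps_h\,(q)_h\gb{m}{h}\gb{j}{h}t^h,
\end{equation}
which is symmetric in $m$ and $j$.
\end{proof}

\begin{rem}\label{rem:classical}
The lemma has nothing to do with roots of unity, and we claim no novelty for it.
In the notation of \cite{GR}, the sum \eqref{eq:phi} is the terminating series
${}_2\phi_0(q^{-m},q^{-j};-;q,tq^{m+j})$.
Series of this type define the Al-Salam--Carlitz polynomials \cite{AC}, and
\eqref{eq:symmetry} is the exchange of the two upper parameters.
\end{rem}

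\end{document}
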